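\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\def\e{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\fa{\mathfrak a}
\def\A{\mathcal A}
\def\B{\mathcal B}
\newcommand{\fl}[1]{[\![#1]\!]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Which time-dispersive media are homogenisation limits?\\ Scalar periodic operators of arbitrary contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study scalar periodic operators whose coefficient may depend on the period $\e$ in an arbitrary way. In the plane, every such operator is approximated in the norm-resolvent sense by a time-dispersive model of Zhikov's type, with an $O(\e)$ error whose constant depends on the homogenised matrix alone. In dimensions three and higher, a dispersive law is a homogenisation limit if and only if it has a positivity-preserving Strauss dilation. Two isotropic phases then suffice to realise it, and a local negative-index medium is obtained in this way.
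\end{abstract}

\maketitle

\section{Introduction}

Scalar waves in a periodic composite with non-dispersive components obey the equation
\begin{equation}\label{eq:micro}
-\dv\bigl(a_\e(x/\e)\nabla u\bigr)-zu=f,\qquad x\in\R^d,
\end{equation}
where $z$ is the square of the frequency. If $a_\e$ and $a_\e^{-1}$ stay bounded as $\e\to0$, the limit is an equation of the same kind. Otherwise the cells may resonate at finite frequencies, and one meets time-dispersive equations such as
\begin{equation}\label{eq:macro}
-\dv\bigl(A(z)\nabla U\bigr)+\mathfrak B(z)U=F.
\end{equation}
Cherednichenko, Ershova, Kiselev and Naboko \cite{CEKN} proposed to turn the passage from \eqref{eq:micro} to \eqref{eq:macro} into an exact correspondence, with operator-norm error bounds and without geometric assumptions. They also proposed to use it backwards, in order to design media with prescribed laws, notably the negative-index media of Veselago \cite{Ves}. Their paper carries out the forward step for graphs periodic along one axis. Here we treat both directions for the equation \eqref{eq:micro} with $d\ge2$.

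The basic example of \eqref{eq:macro} is due to Zhikov \cite{Zh1,Zh2}: soft inclusions in a stiff matrix give a constant $A$ and a scalar $\mathfrak B(z)$. Operator-norm estimates in the spirit of Birman and Suslina \cite{BS} were proved for this model in \cite{CC,CEK}, for a broad class of degenerating problems in \cite{CKS}, and recently for anisotropic fibres in \cite{CK}. In these works the geometry of the cell and the scaling of the contrast are fixed in advance, and the constants depend on them.

Results for arbitrary geometry concern limits without memory. Mosco \cite{Mo} showed that strong resolvent limits are Dirichlet forms, and Camar-Eddine and Seppecher \cite{CS} determined which of these occur in dimension three. Briane and Casado-D\'\i az \cite{BC} ruled out non-local limits in the plane under a uniform lower bound on the coefficient, a hypothesis that also excludes soft resonators. On the side of design, finitely many gaps can be prescribed \cite{Khr}, and coupled high-contrast graphs give dispersive systems with embedded defect states \cite{ChSh}. Double-negative scalar waves have been obtained with frequency-dependent coatings \cite{CL} and near resonances of bubble dimers \cite{Am}. Backward waves caused by long-range links are described in \cite{CKW}.

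We impose no restriction on the geometry or the contrast. The results are as follows.
\begin{enumerate}
\item In the plane, Zhikov's mechanism is universal. Every periodic operator is $O(\e)$-close, in the norm-resolvent sense, to a model of his type. The constant depends only on the homogenised matrix (Theorem \ref{thm:plane}).
\item Planar media with non-degenerate homogenised matrices lead to \eqref{eq:macro} with constant $A$ and with $\mathfrak B(-\lambda)$ a complete Bernstein function not exceeding $\lambda$. Every such law occurs, and no limiting band carries backward waves (Theorem \ref{thm:corr}).
\item For $d\ge3$ a dispersive law, local or not, is a homogenisation limit if and only if it has a positivity-preserving Strauss dilation. It is then realised by two isotropic phases (Theorem \ref{thm:space}).
\item For a family of local laws this criterion reduces to one inequality. The family contains a medium with both coefficients negative for $1<z<2$ (Corollaries \ref{cor:local} and \ref{cor:neg}).
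\end{enumerate}

The scope of these statements should be noted. Planar media with a degenerating homogenised matrix are not classified. For $d\ge3$ convergence is locally uniform in the wave vector, and the general criterion is not a finite list of inequalities. The composites that we build have $\e$-dependent geometry, and their contrast may exceed the critical one.

Several tools are borrowed. The planar argument combines the length--area method \cite{Ahl} with the univalence of periodic harmonic coordinates, due to Alessandrini and Nesi \cite{AN}. The use of Strauss dilations \cite{St} in homogenisation comes from \cite{CEKN}. Long fibres as a source of non-local terms appear in \cite{MK,CS}, and the imitation of a weighted graph by a continuous operator goes back to Colin de Verdi\`ere \cite{CdV}.

\section{Periodic setup}

Let $Y=[0,1)^d$. A \emph{medium} is a pair $(\e,a)$, where $\e>0$ and $a$ is a measurable $\Z^d$-periodic field of real symmetric positive matrices, with $a$ and $a^{-1}$ bounded. These two bounds never enter our estimates. For $\xi\in\R^d$ put $k=\e\xi$ and
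\[
H_k=\bigl\{u\in H^1_{\rm loc}(\R^d):u(y+n)=e^{ik\cdot n}u(y),\ n\in\Z^d\bigr\},\qquad
\fa(u,v)=\e^{-2}\int_Ya\nabla u\cdot\nabla\bar v .
\]
We write $\fa(u)=\fa(u,u)$, and denote by $\A_\xi$ the operator in $L^2(Y)$ generated by $\fa$ on $H_k$. The Floquet transform identifies $-\dv a(x/\e)\nabla$ with the direct integral of $\A_\xi$ over $k\in[-\pi,\pi)^d$. We use the spectral parameter $\lambda=-z>0$.

In constructions it is convenient to have a density at our disposal. It can always be removed.

\begin{lemma}\label{lem:density}
Let $\rho$ be smooth, positive and periodic, with $\int_Y\rho=1$. There is a diffeomorphism $\Theta$ of $\R^d$, commuting with integer translations, such that $\Theta(Y)=Y$ and $\det\nabla\Theta=\rho$. The map $u\mapsto u\circ\Theta^{-1}$ is unitary from $L^2(Y,\rho\,dy)$ to $L^2(Y)$ and preserves each $H_k$. It replaces the coefficient $a$ by $(\rho^{-1}\nabla\Theta\,a\,\nabla\Theta^\top)\circ\Theta^{-1}$.
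\end{lemma}

\begin{proof}
Let $\rho_j(y_1,\dots,y_j)$ be the integral of $\rho$ over the remaining variables, and let $\rho_0=1$. Take the Knothe--Rosenblatt map $\Theta_j(y)=\rho_{j-1}^{-1}\int_0^{y_j}\rho_j(y_1,\dots,y_{j-1},s)\,ds$ and change variables.
\end{proof}

Denote by $\mathcal Z$ the class of functions
\begin{equation}\label{eq:class}
\beta(\lambda)=\lambda\biggl(m_0+\int_{(0,\infty)}\frac{t}{t+\lambda}\,dm(t)\biggr),\qquad m_0\ge0,\quad m\ge0,\quad m_0+m(0,\infty)\le1 .
\end{equation}
These are the complete Bernstein functions with $\beta(\lambda)\le\lambda$. The class is compact for pointwise convergence. We also use that the reciprocal of a non-zero Stieltjes function is a complete Bernstein function \cite[Chapters 6, 7]{SSV}.

\section{Preliminaries: flux lines in the plane}\label{sec:flux}

In Sections \ref{sec:flux}--\ref{sec:eff} we have $d=2$ and $k\in[-\pi,\pi]^2$. Let $\Phi=(\Phi_1,\Phi_2)$ be the harmonic coordinates, so that $\dv(a\nabla\Phi_j)=0$ and $\Phi(y)-y$ is periodic. For $p\in\R^2$ define the flux and its energy measure by
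\[
J_p=a\nabla(p\cdot\Phi),\qquad \nu_p=J_p\cdot\nabla(p\cdot\Phi)\,dy .
\]
The homogenised matrix $A$ is given by $Ap=\int_YJ_p$, and $\nu_p(Y)=Ap\cdot p$. Set
\[
\delta=\e(\tr A^{-1})^{1/2},\qquad\kappa=\|A\|\tr A^{-1},\qquad\omega=A\xi\cdot\xi .
\]
The letter $C$ stands for constants that depend only on $\kappa$.

With $p_j=A^{-1}e_j$, introduce a probability measure on $Y$ and the corresponding mean:
\[
\nu=\frac{\nu_{p_1}+\nu_{p_2}}{\tr A^{-1}},\qquad c(v)=\int_Yv\,d\nu .
\]
By Meyers' theorem \cite{Me} the density of $\nu$ lies in some $L^q$ with $q>1$, so $c$ is continuous on $H_0$. The identity $k=\sum_j(Ak)_jp_j$ and the Cauchy--Schwarz inequality give the first of the bounds
\begin{equation}\label{eq:dom}
\nu_k\le\kappa\,(Ak\cdot k)\,\nu,\qquad |k|^2\le\delta^2\omega\le\kappa|k|^2 ,
\end{equation}
and the others follow from the definitions.

Let $S_p$ be the stream function of $J_p$, so that $\nabla S_p=(-(J_p)_2,(J_p)_1)$, and put $\Psi=(-S_{p_2},S_{p_1})$. Then $\Psi(y)-y$ is periodic. We call the level sets $\{\Psi_j=\tau\}$ \emph{flux lines}. For a continuous function $u$ with periodic modulus, set
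\[
\fl u^2=\sum_{j=1}^2\int_0^1\max_{\Psi_j=\tau}|u|^2\,d\tau .
\]
Let $V_j(\tau)$ be the total variation of $u$ over one period of the line $\{\Psi_j=\tau\}$. For $t\in\R^2$ put $\Omega_t=\Psi^{-1}(t+(0,1)^2)$, and let $\Gamma_t$ be the union of the integer translates of $\partial\Omega_t$.

\begin{lemma}\label{lem:lines}
The map $\Psi$ is a homeomorphism of the plane, and its additive constants can be chosen so that $|\Phi-\Psi|\le C$. For continuous $u\in H_k$,
\begin{equation}\label{eq:var}
\int_0^1V_j(\tau)^2\,d\tau\le\delta^2\fa(u),\qquad \int_Y|u|^2d\nu\le\fl u^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $p\ne0$ the map $F_p=p\cdot\Phi+iS_p$ has Jacobian $J_p\cdot\nabla(p\cdot\Phi)$, and is therefore quasiregular. It differs by a bounded function from a linear map with determinant $Ap\cdot p>0$, so it is proper and of degree one. By the Stoilow factorisation \cite[Section 5.5]{AIM} it is a quasiconformal homeomorphism; compare \cite{AN}.

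Suppose $\Psi(y)=\Psi(y')$, and choose $p\neq0$ orthogonal to $\Phi(y)-\Phi(y')$. Up to a constant, $S_p$ is a linear combination of $\Psi_1$ and $\Psi_2$. Hence $F_p(y)=F_p(y')$ and $y=y'$. Being injective and proper, $\Psi$ is a homeomorphism.

Use $s+i\tau=F_{p_1}(y)$ as coordinates, and put $\alpha_1=(A^{-1})_{11}$. The rectangle $(0,\alpha_1)\times(0,1)$ is a fundamental domain, and its horizontal segments are periods of the lines $\{\Psi_2=\tau\}$. The measure $\nu_{p_1}$ becomes $ds\,d\tau$. A quasiconformal change of variables preserves $H^1_{\rm loc}$, and the chain rule gives
\[
\int_0^1V_2^2\,d\tau\le\alpha_1\int_0^1\!\!\int_0^{\alpha_1}|\partial_su|^2ds\,d\tau
=\alpha_1\int_Y\frac{|J_{p_1}\cdot\nabla u|^2}{J_{p_1}\cdot\nabla(p_1\cdot\Phi)}
\le\alpha_1\int_Ya\nabla u\cdot\nabla\bar u .
\]
Also $\int_Y|u|^2d\nu_{p_1}\le\alpha_1\int_0^1\max_{\Psi_2=\tau}|u|^2d\tau$. The same holds for the other family of lines, which proves \eqref{eq:var}.

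The computation applies to the components of $\Phi$ as well, since their gradients are periodic. It bounds the mean square variation of $\Phi$ by $\tr A^{-1}\tr A\le2\kappa$. Thus for some $t$ the oscillation of $\Phi$ on $\partial\Omega_t$ is at most $C$. By the maximum principle this bound holds in $\Omega_t$. The periodic function $\Phi-\Psi$ therefore has oscillation at most $C$.
\end{proof}

Every line of one family crosses every line of the other. This is where the dimension matters: it forces a function of bounded energy to be almost constant on almost all flux lines at once. Put $E=e^{ik\cdot\Phi}\in H_k$, and note that $\fa(E)=\omega$. For $k\ne0$ let $c_k(u)=\fa(u,E)/\omega$, so that
\begin{equation}\label{eq:split}
\fa(u)=\omega|c_k(u)|^2+\fa\bigl(u-c_k(u)E\bigr),\qquad u\in H_k .
\end{equation}

\begin{lemma}\label{lem:rigid}
Let $u\in H_k$ be continuous, with $\fa(u)\le1$.
\begin{enumerate}
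\item[(a)] If $k=0$, then $\fl{u-c(u)}\le C\delta$.
\item[(b)] If $k\ne0$, then $\fl{u-c_k(u)E}\le C\delta$.
\item[(c)] If $u$ vanishes on some $\Gamma_t$, then $\fl u\le C\delta$. In this case $|c(u)|\le C\delta$ for $k=0$, and $|c_k(u)|\le C\delta$ for $k\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:var} each family contains a line on which the variation of $u$ is at most $\delta$. Let $c_*$ be the value of $u$ where these two lines cross. Any line $\{\Psi_j=\tau\}$ meets one of them, so $|u-c_*|\le V_j(\tau)+\delta$ on it. Hence $\fl{u-c_*}\le C\delta$, and $|c(u)-c_*|\le\fl{u-c_*}$ by \eqref{eq:var}.

(b) Apply (a) to $|u|$. With $m=c(|u|)$ we get $\fl{|u|-m}\le C\delta$. On a line invariant under the shift by $e_j$, the number $|e^{ik_j}-1|\,|u(y)|$ is at most the variation of $u$ over a period. Averaging over such lines gives $|k_j|m\le C\delta$, whence $|k|\fl u\le C\delta$. The periodic function $v=u\bar E$ therefore satisfies, by \eqref{eq:dom},
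\[
\fa(v)\le2\fa(u)+2\e^{-2}\int_Y|u|^2d\nu_k\le2+2\kappa\omega\fl u^2\le C .
\]
So $\fl{v-c(v)}\le C\delta$ by (a). Since $\int_YJ_k\cdot\nabla v=0$, we have
\begin{equation}\label{eq:ck}
c_k(u)=(Ak\cdot k)^{-1}\int_Yu\bar E\,d\nu_k .
\end{equation}
By \eqref{eq:dom} and \eqref{eq:var}, $|c_k(u)-c(v)|\le\kappa^{1/2}\fl{v-c(v)}$, which proves (b).

(c) Every flux line meets $\Gamma_t$, so $|u|\le V_j(\tau)$ on $\{\Psi_j=\tau\}$. It remains to use \eqref{eq:var}, \eqref{eq:ck} and \eqref{eq:dom}.
\end{proof}

\section{Asymptotic behaviour of the resolvent in the plane}

Let $\B_\xi$ be the operator in $L^2(Y)$ generated by the form
\begin{equation}\label{eq:model}
\fa(v)+(A\xi\cdot\xi)\,|c(v)|^2,\qquad v\in H_0 .
\end{equation}
It is a rank-one perturbation of the periodic cell operator $\A_0$, and the wave vector enters only through the coupling constant. Let $W$ be the unitary operator of multiplication by $e^{ik\cdot\Psi}$.

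\begin{theorem}\label{thm:plane}
For every planar medium and every $\xi$ with $\e\xi\in[-\pi,\pi]^2$,
\[
\bigl\|(\A_\xi+1)^{-1}-W(\B_\xi+1)^{-1}W^*\bigr\|_{L^2(Y)\to L^2(Y)}\le C\,\e\,(\tr A^{-1})^{1/2},
\]
where $C$ depends only on $\kappa=\|A\|\tr A^{-1}$.
\end{theorem}

The bound is uniform in $\xi$, so it also holds for the direct integrals, that is, in $L^2(\R^2)$.

For the proof we may assume that $\delta\le1$ and $k\ne0$. Fix $g\in L^2(Y)$ with $\|g\|=1$, extend it periodically, and put $f=Wg$. We compare both resolvents with problems in which the cells are decoupled along $\Gamma_t$. Taking all integrals over the fundamental domain $\Omega_t$, set
\[
Q_t=\sup\bigl\{2\Re\langle f,\gamma W+w\rangle-\|\gamma W+w\|^2-\omega|\gamma|^2-\fa(w):\ \gamma\in\mathbb C,\ w\in H^1_0(\Omega_t)\bigr\}.
\]
Define $Q_t^0$ in the same way, with $g$ and $1$ in place of $f$ and $W$, and with the same $\omega$. Recall also that
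\begin{equation}\label{eq:sup}
\langle(\A_\xi+1)^{-1}f,f\rangle=\sup_{u\in H_k}\bigl\{2\Re\langle f,u\rangle-\|u\|^2-\fa(u)\bigr\}.
\end{equation}
In each supremum it suffices to use continuous trial functions at which the functional is non-negative. For these, the sum of the quadratic terms is at most $4$. In particular $\omega|\gamma|^2\le4$, and \eqref{eq:dom} gives
\begin{equation}\label{eq:amp}
|k|\,|\gamma|\le2\delta .
\end{equation}

\begin{lemma}\label{lem:cut}
One has
\[
\bigl|\langle(\A_\xi+1)^{-1}f,f\rangle-\sup_tQ_t\bigr|\le C\delta,\qquad
\bigl|\langle(\B_\xi+1)^{-1}g,g\rangle-\sup_tQ_t^0\bigr|\le C\delta .
\]
\end{lemma}

\begin{proof}
Let $u$ be a trial function in \eqref{eq:sup}, and write $u=\gamma E+w$ with $\gamma=c_k(u)$. By \eqref{eq:split}, $\fa(u)=\omega|\gamma|^2+\fa(w)$, so \eqref{eq:amp} holds. By Lemma \ref{lem:rigid}(b) there is $t$ such that $s:=\max_{\Gamma_t}|w|\le C\delta$. The truncation
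\[
w'=w\,(1-s/|w|)_+
\]
vanishes on $\Gamma_t$, and satisfies $\fa(w')\le\fa(w)$ and $|w'-w|\le s$. Lemma \ref{lem:lines} gives $|E-W|\le C|k|$, so $\|\gamma W+w'-u\|\le C\delta$. Hence $Q_t$ is at least the value of the functional at $u$, minus $C\delta$.

Conversely, let $(\gamma,w)$ be a trial pair for some $Q_t$. Extend $w$ to an element of $H_k$ and put $u=\gamma E+w-c_k(w)E$. Then $\fa(u)\le\omega|\gamma|^2+\fa(w)$ by \eqref{eq:split}. Moreover $\|u-\gamma W-w\|\le C\delta$ by \eqref{eq:amp} and Lemma \ref{lem:rigid}(c). This proves the first bound.

For the second bound, replace $E$ and $W$ by $1$, and $c_k$ by $c$. The form \eqref{eq:model} equals $\omega|c(v)|^2+\fa(v-c(v))$, which takes the place of \eqref{eq:split}, and Lemma \ref{lem:rigid}(a) takes the place of (b).
\end{proof}

\begin{lemma}\label{lem:gauge}
For every $t$ one has $|Q_t-Q_t^0|\le C\delta$.
\end{lemma}

\begin{proof}
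Let $D$ be the solution operator for the form $\fa(\cdot)+\|\cdot\|^2$ on $H^1_0(\Omega_t)$. It has norm at most one and a non-negative symmetric kernel $D(x,y)$. Maximising over $w$ gives
\[
Q_t=\sup_\gamma\bigl\{2\Re\langle g,\gamma\rangle-(\omega+1)|\gamma|^2+\langle W^*DW(g-\gamma),g-\gamma\rangle\bigr\}.
\]
The same formula with $D$ in place of $W^*DW$ gives $Q_t^0$. In both, $\gamma$ may be restricted by \eqref{eq:amp}.

The operator $K=W^*DW-D$ has kernel $D(x,y)(e^{ik\cdot(\Psi(y)-\Psi(x))}-1)$, and $|\Psi(y)-\Psi(x)|\le\sqrt2$ in $\Omega_t$. Hence $\|K\|\le\sqrt2|k|$. By the symmetry of the kernel only the cosine contributes to $\langle K1,1\rangle$, so $|\langle K1,1\rangle|\le|k|^2$. Thus
\[
|Q_t-Q_t^0|\le|\langle Kg,g\rangle|+C\delta .
\]

For $\tau\in(t_j,t_j+1)$ let $D_{j,\tau}$ be the solution operator with an additional Dirichlet condition on $\{\Psi_j=\tau\}$. Its kernel lies between $0$ and $D(x,y)$, and vanishes when this line separates $x$ from $y$. The set of separating values of $\tau$ has measure $|\Psi_j(x)-\Psi_j(y)|$. Therefore
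\begin{equation}\label{eq:comm}
|\langle Kg,g\rangle|\le\pi\sum_{j=1}^2\int_{t_j}^{t_j+1}\bigl\langle(D-D_{j,\tau})|g|,|g|\bigr\rangle\,d\tau .
\end{equation}

Now $\langle D|g|,|g|\rangle$ is the supremum of $2\langle|g|,w\rangle-\|w\|^2-\fa(w)$ over continuous $w\ge0$ that vanish on $\partial\Omega_t$ and have $\fa(w)\le4$. For such $w$ let $s(\tau)$ be its maximum on $\{\Psi_j=\tau\}$. The function $(w-s(\tau))_+$ is admissible for $D_{j,\tau}$, and using it lowers the functional by at most $2s(\tau)$. By Lemma \ref{lem:rigid}(c), $\int s(\tau)\,d\tau\le C\delta$. Integrating in $\tau$ and then taking the supremum over $w$, we see that \eqref{eq:comm} is at most $C\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
By Lemmas \ref{lem:cut} and \ref{lem:gauge}, the quadratic form of the self-adjoint operator $W^*(\A_\xi+1)^{-1}W-(\B_\xi+1)^{-1}$ is bounded in modulus by $C\delta$ on the unit sphere.
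\end{proof}

\begin{remark}
The proof is unchanged if the measure in $L^2(Y)$ is $\rho\,dy$, where $\rho$ has mean one and $\rho$, $\rho^{-1}$ are bounded. The constant does not depend on $\rho$. The theorem therefore covers both polarisations of planar photonic crystals.
\end{remark}

\section{Effective macroscopic problems in the plane}\label{sec:eff}

We attach to each planar medium the dispersion function
\begin{equation}\label{eq:beta}
\beta(\lambda)=\min\bigl\{\fa(v)+\lambda\|v\|^2:\ v\in H_0,\ c(v)=1\bigr\},
\end{equation}
and denote the minimiser by $w_\lambda$. If $z_j$ and $\varphi_j$ are the eigenvalues and orthonormal eigenfunctions of $\A_0$, then $1/\beta(\lambda)=\sum_j|c(\varphi_j)|^2/(z_j+\lambda)$. The choice $v=1$ gives $\beta(\lambda)\le\lambda$. Hence $\beta\in\mathcal Z$.

The minimiser satisfies $\fa(v,w_\lambda)+\lambda\langle v,w_\lambda\rangle=\beta(\lambda)c(v)$ for all $v\in H_0$. Testing the equation $(\B_\xi+\lambda)v=g$ with $w_\lambda$, we obtain
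\[
\bigl(A\xi\cdot\xi+\beta(\lambda)\bigr)\,c(v)=\langle g,w_\lambda\rangle .
\]
Thus the amplitude $c(v)$ is the Fourier transform of a solution to
\begin{equation}\label{eq:eff}
-\dv(A\nabla U)+\beta(-z)U=F .
\end{equation}
The eigenvalues of $\B_\xi$ other than the $z_j$ are the roots of $A\xi\cdot\xi+\beta(-z)=0$.

\begin{theorem}\label{thm:corr}
Consider sequences of planar media with $\e_n\to0$ whose homogenised matrices $A_n$ converge to a positive definite matrix $A$.
\begin{enumerate}
\item[(a)] For any such sequence the error in Theorem \ref{thm:plane} is $O(\e_n)$. Along a subsequence the functions $\beta_n$ converge to an element of $\mathcal Z$.
\item[(b)] Every pair $(A,\beta)$ with $A>0$ and $\beta\in\mathcal Z$ is the limit of $(A_n,\beta_n)$ for some such sequence.
\item[(c)] Suppose that the $j$-th band functions converge at $\xi$ and at $\xi'$, and that $A\xi\cdot\xi<A\xi'\cdot\xi'$. Then the limit at $\xi$ does not exceed the limit at $\xi'$.
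\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Theorem \ref{thm:plane} and the compactness of $\mathcal Z$. For (c), the $j$-th eigenvalues of $(\A_\xi+1)^{-1}$ and $(\B_\xi+1)^{-1}$ differ by $O(\e_n)$, and the eigenvalues of \eqref{eq:model} are non-decreasing in $A_n\xi\cdot\xi$. Part (b) is proved in Appendix A.
\end{proof}

\section{Strauss dilations in dimensions three and higher}

\subsection{Responses and their limits}
A \emph{probe} is a function $\chi\ge0$ with $\|\chi\|_{L^2(Y)}\le1$. The \emph{response} of a medium to this probe is
\[
G(\xi,\lambda)=\langle(\A_\xi+\lambda)^{-1}\chi,\chi\rangle,\qquad\xi\in\R^d,\quad\lambda>0 .
\]
The choice $\chi=1$ describes cell averages of solutions to \eqref{eq:micro}. The normalised indicator of the stiff component gives the Schur--Frobenius complement used in \cite{CEKN}.

We call $G$ a \emph{homogenisation limit} if it is a locally uniform limit, on $\R^d\times(0,\infty)$, of responses $G_n$ of media with $\e_n\to0$. The effective equation is then $G(-i\nabla,\lambda)^{-1}U=F$. By a diagonal argument, the class of homogenisation limits is closed under locally uniform convergence.

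\begin{definition}
A function $G$ has a \emph{positive Strauss dilation} if
\begin{equation}\label{eq:dil}
G(-i\nabla,\lambda)=J^*(\mathcal H+\lambda)^{-1}J,\qquad\lambda>0,
\end{equation}
where $\mathcal H\ge0$ is self-adjoint in $L^2(X)$ for some measure space $X$, the map $J:L^2(\R^d)\to L^2(X)$ is a contraction, and both $J$ and $(\mathcal H+\lambda)^{-1}$ take non-negative functions to non-negative functions.
\end{definition}

No translation invariance is required of $X$, $\mathcal H$ or $J$.

\begin{theorem}\label{thm:space}
Let $d\ge3$, and let $G$ be continuous on $\R^d\times(0,\infty)$ and bounded in $\xi$ for each $\lambda$. The following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is a homogenisation limit.
\item[(ii)] $G$ is a homogenisation limit of media whose coefficient is scalar and takes two values.
\item[(iii)] $G$ has a positive Strauss dilation.
\end{enumerate}
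When these hold, all probes can be taken equal to $1$ if and only if $G(0,\lambda)=1/\lambda$.
\end{theorem}

\subsection{Networks}
A \emph{network} consists of finitely many vertices $v$ with masses $m_v>0$, and finitely many edges $e=(v,v',y_e)$ with displacements $y_e\in\R^d$ and conductances $c_e>0$. Let $\mathcal N_\xi$ be the operator in $\ell^2(m)$ with the form
\[
\mathfrak n_\xi(u)=\sum_ec_e\,|u_v-e^{i\xi\cdot y_e}u_{v'}|^2 .
\]
Probes and responses are defined as for media. Multiplying the masses and conductances by $s$, and the probe by $s^{-1/2}$, leaves the response unchanged. We may therefore normalise the total mass to one.

\begin{lemma}\label{lem:net}
Let $d\ge3$ and $\e,\eta>0$. Consider a network of total mass one with all $y_e\in\e\Z^d$. There are a two-valued scalar coefficient $a$ and disjoint sets $Y_v\subset Y$ with $\bigl||Y_v|-m_v\bigr|<\eta$ such that
\[
\sup_\xi\bigl\|(\A_\xi+1)^{-1}-\mathcal I(\mathcal N_\xi+1)^{-1}\mathcal I^*\bigr\|<\eta,\qquad
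\mathcal Iu:=\sum_vu_v\Bigl(\frac{m_v}{|Y_v|}\Bigr)^{1/2}\mathbf 1_{Y_v}.
\]
\end{lemma}

The proof is given in Appendix B. The map $\mathcal I$ is an isometry and takes probes to probes. The resolvents at other points $\lambda$ are continuous functions of those at $\lambda=1$, so they are close as well. Rounding the displacements to $\e\Z^d$ changes $\mathcal N_\xi$ by $O(\e|\xi|)$. Consequently \emph{the response of every network satisfies} (ii). If the total mass is one and the probe of the network equals $1$, the probes of the media can be taken equal to $1$.

\subsection{Proof of Theorem \ref{thm:space}}
Clearly (ii) implies (i).

\smallskip
\emph{(i) implies (iii).} Let $R_n(\lambda)$ be the resolvent of the $n$-th medium in $L^2(\R^d)$. It preserves positivity by the maximum principle. Let $J_nf$ be $\chi_n(x/\e_n)$ times the average of $f$ over the cell containing $x$. This is a positivity-preserving contraction. If $\hat f$ has compact support, the Floquet transform gives, for large $n$,
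\[
\langle R_n(\lambda)J_nf,J_nf\rangle=\int G_n(\xi,\lambda)\Bigl|\int_Ye^{i\e_n\xi\cdot y}dy\Bigr|^2|\hat f(\xi)|^2d\xi .
\]
Hence $J_n^*R_n(\lambda)J_n\to G(-i\nabla,\lambda)$ weakly.

Take the ultrapower of the real lattice $L^2(\R^d)$ along a free ultrafilter. It is a Banach lattice whose squared norm is additive on disjoint elements. By Kakutani's theorem \cite[Theorem 1.b.2]{LT} it is order isometric to an $L^2$ space. The sequences $J_n$ and $R_n(\lambda)$ induce positivity-preserving operators $J_\infty$ and $R(\lambda)$ with $J_\infty^*R(\lambda)J_\infty=G(-i\nabla,\lambda)$. The operators $R(\lambda)$ are self-adjoint, obey the resolvent identity, and satisfy $0\le\lambda R(\lambda)\le I$.

As $\lambda\to\infty$, the operators $\lambda R(\lambda)$ converge strongly to the orthogonal projection $P$ onto the closure of their common range. This projection preserves positivity. If $Pu=u$, then $|u|\le P|u|$, and comparing norms gives $P|u|=|u|$. So the range of $P$ is a closed sublattice, and is again an $L^2$ space. On it $R(\lambda)$ is the resolvent of a self-adjoint operator $\mathcal H\ge0$. Thus \eqref{eq:dil} holds with $J=PJ_\infty$, after complexification.

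\smallskip
\emph{(iii) implies (ii).} It suffices to approximate $G$, on a given compact set, by responses of networks. The idea is to cut a large finite piece out of the dilation and place a copy of it at every point of the macroscopic space.

\emph{Step 1: localisation.} Let $w\ge0$ have compact support and $\|w\|_{L^2}=1$. Then
\[
\bigl\langle(\mathcal H+\lambda)^{-1}J(we^{i\xi\cdot x}),J(we^{i\xi\cdot x})\bigr\rangle=\int G(\xi+p,\lambda)\,|\hat w(p)|^2dp .
\]
This tends to $G$ locally uniformly when $w$ is dilated to a large scale. Cover the support of $w$ by small disjoint cubes with centres $y_q$, and let $w_q$ be the corresponding pieces of $w$. Then $J(we^{i\xi\cdot x})$ is close to $\sum_qe^{i\xi\cdot y_q}Jw_q$. Here $Jw_q\ge0$ and $\|\sum_qJw_q\|\le1$.

\emph{Step 2: reduction to matrices.} The Yosida approximations $\mathcal H_s=s-s^2(\mathcal H+s)^{-1}$ are bounded and non-negative, and converge to $\mathcal H$ in the strong resolvent sense as $s\to\infty$. Compress $\mathcal H_s$ to the span of the indicators of finitely many disjoint sets of finite measure. The orthogonal projections onto such spans preserve positivity and converge strongly to the identity. In the basis of normalised indicators, the compression is a real symmetric matrix $L\ge0$ with non-positive off-diagonal entries. Thus $G$ is approximated by
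\begin{equation}\label{eq:finite}
\bigl\langle(L+\lambda)^{-1}\mu(\xi),\mu(\xi)\bigr\rangle,\qquad \mu(\xi)=\sum_qe^{i\xi\cdot y_q}f_q,\qquad|\mu(0)|\le1,
\end{equation}
where the vectors $f_q$ have non-negative entries. After a small perturbation these entries are positive, and the list of displacements begins with $y_1=0$.

\emph{Step 3: the network.} Replace $L$ by $L_\eta=L+\eta$ with a small $\eta>0$. The matrix $L_\eta^{-1}$ has non-negative entries, so $h=\eta L_\eta^{-1}\mu(0)$ has positive entries. With entrywise multiplication,
\[
\langle L_\eta(hu),hu\rangle=\sum_{i<j}(-L_{ij}h_ih_j)|u_i-u_j|^2+\sum_i\eta h_i\mu_i(0)|u_i|^2 .
\]
Take vertices $i$ of mass $h_i^2$, joined with conductances $-L_{ij}h_ih_j$ and zero displacement. Add a vertex of mass $M$, on which the probe vanishes, and join it to each $i$ with conductance $\eta h_i\mu_i(0)$ and zero displacement.

Next split the vertex $i$ into vertices $(i,q)$ of mass $h_i^2(f_q)_i/\mu_i(0)$. Attach the old edges to $(i,1)$, and add edges $((i,1),(i,q),y_q)$ of conductance $T$ for $q\neq1$. Let the probe equal $\mu_i(0)/h_i$ on all vertices $(i,q)$. Its norm is $|\mu(0)|\le1$.

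As $M,T\to\infty$, trial vectors are forced to vanish at the added vertex and to satisfy $u_{(i,q)}=e^{-i\xi\cdot y_q}u_i$. The pairing of the probe with such a vector is $\langle\mu(\xi),hu\rangle$, and its squared norm is $|hu|^2$. So the response decreases to \eqref{eq:finite} with $L_\eta$ in place of $L$. The convergence is locally uniform by Dini's theorem. This proves (ii).

\smallskip
\emph{The probe $\chi=1$.} The condition $G(0,\lambda)=1/\lambda$ is necessary because $\A_01=0$. Suppose it holds. Fix $\eta$ first, and choose \eqref{eq:finite} so close to $G$ at the point $(0,\eta)$ that $\langle h,\mu(0)\rangle\ge1-\eta$. Since $|h|\le1$, we get $|h-\mu(0)|^2\le2\eta$ and $|h|\ge1-\eta$. The probe of Step 3 is then within $\sqrt{2\eta}$ of the function equal to $1$ on all $(i,q)$, and we replace it by that function.

The solution of the network problem is now bounded by $1/\lambda$, by the discrete maximum principle. This is so with or without the added vertex, whose edges have total conductance $\eta\langle h,\mu(0)\rangle\le\eta$. Deleting that vertex therefore changes the response by $O(\eta/\lambda^2)$. What remains is a network with probe $1$ and total mass $|h|^2=1+O(\eta)$. We normalise the mass and let $\eta\to0$. \qed

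\section{Examples: local laws and a negative-index medium}

The next statement makes the criterion explicit for a family of equations \eqref{eq:macro}. It shows in particular that passive laws need not be homogenisation limits.

\begin{corollary}\label{cor:local}
Let $d\ge3$, $\alpha_0>0$, $\alpha_1\ge0$, $b_0\ge0$, $b_1\ge1$, and let $\sigma$ be a measure on $(0,\infty)$ with $\int(1+t)^{-1}d\sigma<\infty$. Put
\[
\alpha(\lambda)=\alpha_0+\alpha_1\lambda,\qquad\beta(\lambda)=b_0+b_1\lambda+\int\frac{\lambda}{\lambda+t}\,d\sigma(t).
\]
Then $G=(\alpha(\lambda)|\xi|^2+\beta(\lambda))^{-1}$ is a homogenisation limit if and only if $\alpha_1=0$ or
\begin{equation}\label{eq:ineq}
b_0+\sigma(0,\infty)\le\alpha_0b_1/\alpha_1 .
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:dil} and the resolvent identity, the kernel of $G(-i\nabla,\lambda)$ must be non-increasing in $\lambda$. The logarithm of this kernel is asymptotic to $-|x|\sqrt{\beta/\alpha}$ as $|x|\to\infty$. Hence $\beta/\alpha$ is non-decreasing. If $\alpha_1>0$, it is at most its limit $b_1/\alpha_1$ at infinity, and this gives \eqref{eq:ineq}.

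For the converse, by closedness we may assume that $\alpha_1>0$, that $\sigma=\sum_i\sigma_i\delta_{t_i}$ is a finite sum, and that \eqref{eq:ineq} holds. Let $\psi(\xi)=(b_1+\alpha_1|\xi|^2)^{-1/2}$. As a mixture of Gaussians, it is the Fourier transform of a positive measure, whose mass is $b_1^{-1/2}\le1$. On finitely many copies of $\R^d$, define $J$ and $\mathcal H$ by the symbols $J=(\psi,0,\dots,0)^\top$ and
\[
\mathcal H_{00}=\frac{\alpha_0}{\alpha_1}-\Bigl(\frac{\alpha_0b_1}{\alpha_1}-b_0-\sum_i\sigma_i\Bigr)\psi^2,\qquad
\mathcal H_{0i}=\mathcal H_{i0}=-\sqrt{\sigma_it_i}\,\psi,\qquad\mathcal H_{ii}=t_i ,
\]
all other entries being zero. The Schur complement of $\mathcal H+\lambda$ on the first component is $\psi^2/G$. It is positive for all $\lambda>0$, so $\mathcal H\ge0$, and \eqref{eq:dil} holds. By \eqref{eq:ineq}, $\mathcal H$ is a multiple of the identity minus a bounded positivity-preserving operator. Hence its semigroup and its resolvent preserve positivity.
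\end{proof}

\begin{corollary}\label{cor:neg}
Let $d\ge3$. There are two-phase isotropic media with $\e_n\to0$ whose responses to normalised indicator functions converge to the response of the equation
\begin{equation}\label{eq:neg}
-(1-z)\Delta U-z\,\frac{2-z}{1-z}\,U=F .
\end{equation}
Locally uniformly in $\xi$, their first two band functions converge to $1\mp(1+|\xi|^2)^{-1/2}$, and the third tends to infinity.
\end{corollary}

\begin{proof}
The function $\psi=(1+|\xi|^2)^{-1/2}$ is a locally uniform limit of real sums $\sum_q\theta_qe^{i\xi\cdot y_q}$ with $\theta_q>0$, $\sum_q\theta_q=1$ and $y_1=0$. Take two vertices of mass $1/2$, joined by edges with displacements $y_q$ and conductances $\theta_q/2$. Split the first vertex as in Step 3 above, with masses $\theta_q/2$. Let the probe equal $\sqrt2$ on its parts and zero on the second vertex.

Let $T\to\infty$ and then refine the sums. All eigenvalues but two tend to infinity. The remaining operator and the probe become
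\[
\begin{pmatrix}1&-\psi\\-\psi&1\end{pmatrix},\qquad\binom{\psi}{0}.
\]
The eigenvalues are $1\mp\psi$, and the response is
\[
\frac{\psi^2(1+\lambda)}{(1+\lambda)^2-\psi^2}=\Bigl((1+\lambda)|\xi|^2+\lambda+\frac{\lambda}{1+\lambda}\Bigr)^{-1}.
\]
This is \eqref{eq:neg} with $z=-\lambda$. Lemma \ref{lem:net} transfers both conclusions to two-phase media.
\end{proof}

For $1<z<2$ the stiffness $1-z$ and the density $(2-z)/(1-z)$ in \eqref{eq:neg} are both negative. The second band fills this interval and decreases with $|\xi|$, so it carries backward waves in every direction. By Theorem \ref{thm:corr}(c), no sequence of planar media with non-degenerate homogenised matrices has such a limiting band.

\section*{Appendix A. The proof of Theorem \ref{thm:corr}(b)}

By a diagonal argument it suffices to treat
\[
\beta(\lambda)=\lambda\Bigl(m_0+\sum_{i=1}^N\frac{m_it_i}{t_i+\lambda}\Bigr),\qquad m_i,t_i>0,\quad\sum_{i=0}^Nm_i=1 .
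\]
Any deficit of mass in \eqref{eq:class} is recovered by letting one of the $t_i$ tend to zero.

Take $N$ disjoint closed discs of radius $r$ in $(0,1)\times(0,1/2)$. Divide each into a concentric core of radius $r/2$ and a shell. Put $a=A$ outside the discs, $a=I$ in the cores, and $a=\e^2m_it_i(2\pi)^{-1}(\log2)\,I$ in the $i$-th shell. Let $\rho_*$ spread the mass $m_0$ uniformly outside the discs and the mass $m_i$ uniformly over the $i$-th core. Use a smooth positive density $\rho$ of mean one approximating $\rho_*$. Lemma \ref{lem:density} removes this density without changing the homogenised matrix or the function \eqref{eq:beta}, since $\Phi$ and $\nu$ are carried along by $\Theta$.

The homogenised matrix lies between that of the medium with the discs removed and the mean of $a$. Both tend to $A$ as $r\to0$, uniformly in $\e\le1$. Fix a small $r$, so that $\kappa$ is bounded and $\delta=O(\e)$.

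Let $v\in H_0$ be continuous with $\fa(v)$ bounded, and let $v_0$ be its mean outside the discs. Its gradient is $O(\e)$ in $L^2$ outside the shells and bounded in $L^2$ in the shells. So $|v-v_0|=O(\e)$ on some horizontal line in $\{1/2<y_2<1\}$. That line meets every flux line $\{\Psi_1=\tau\}$, and Lemma \ref{lem:rigid}(a) gives $c(v)=v_0+O(\e)$.

By weak compactness in $H^1$, as $\e\to0$ the minimum \eqref{eq:beta} tends to the minimum over functions equal to $1$ outside the discs and to constants $v_i$ in the cores. The least energy in the $i$-th shell is $m_it_i|1-v_i|^2$. As $\rho\to\rho_*$ boundedly almost everywhere, the minimum tends to
\[
\lambda m_0+\sum_{i=1}^N\min_{v_i}\bigl(m_it_i|1-v_i|^2+\lambda m_i|v_i|^2\bigr)=\beta(\lambda).
\]
Letting $r\to0$ and taking a diagonal sequence completes the proof. \qed

\section*{Appendix B. The proof of Lemma \ref{lem:net}}

Put $n_e=y_e/\e$ and $b=\e^{-2}a$. Edges with $v=v'$ and $n_e=0$ carry no energy and are discarded. We construct the medium in four steps, each accurate uniformly in $k$.

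\emph{Step 1: tubes.} Choose disjoint closed balls $K_v$ in the interior of $Y$. For each edge choose a simple polygonal arc from the interior of $K_v$ to the interior of $K_{v'}+n_e$, avoiding all other translates of the balls. As $d\ge3$, a small perturbation makes these arcs and all their integer translates pairwise disjoint. Let $T_e$ be connected open neighbourhoods of the arcs, so thin that their closures have the same properties. The number
\[
\gamma_e=\inf\Bigl\{\int_{T_e}|\nabla w|^2:\ w\in H^1(\R^d),\ w=0\text{ on }K_v,\ w=1\text{ on }K_{v'}+n_e\Bigr\}
\]
is positive. Outside the balls, let $b$ be periodic, equal to $c_e/\gamma_e$ on $T_e$ and to $s>0$ elsewhere.

For a vector $(u_v)$ let $\mathfrak n^s_\xi(u)$ be the least energy of a function in $H_k$ equal to $u_v$ on each $K_v$. Such a function equals $e^{ik\cdot n_e}u_{v'}$ on $K_{v'}+n_e$, so $\mathfrak n^s_\xi\ge\mathfrak n_\xi$. Conversely, take almost minimising functions $w_e$. Near $T_e$ use $u_v+(e^{ik\cdot n_e}u_{v'}-u_v)w_e$, and join these pieces by cut-offs to a smooth function with the required values on the balls. The energy outside the tubes is $O(s)$. Hence $\mathfrak n^s_\xi\to\mathfrak n_\xi$ as $s\to0$, uniformly in $\xi$. Fix a small $s$.

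\emph{Step 2: masses.} Put $b=t$ on the balls. Let $\rho_t$ be smooth positive periodic densities of mean one that converge boundedly almost everywhere, as $t\to\infty$, to $\rho_*=\sum_vm_v|K_v|^{-1}\mathbf 1_{K_v}$. For $f\in L^2(Y)$ let $u\in H_k$ solve
\[
-\dv(b\nabla u)+\rho_tu=\rho_t^{1/2}f .
\]
We claim that the operators $f\mapsto\rho_t^{1/2}u$ converge in norm, uniformly in $k$. The limit is the resolvent of $\mathfrak n^s_\xi$, transferred to $L^2(Y)$ by the isometry $(u_v)\mapsto\rho_*^{1/2}\sum_vu_v\mathbf 1_{K_v}$.

It suffices to check strong convergence of the images along sequences $t\to\infty$, $k_t\to k$, $f_t\rightharpoonup f$. Choose a smooth map $\theta$ that vanishes on the balls $K_v$ and has $\theta(y)-y$ periodic. Multiplication by $e^{-ik_t\cdot\theta}$ reduces the problems to the fixed space $H_0$ and does not affect the balls. The solutions are bounded in $H^1$, so a subsequence converges weakly in $H^1$ and strongly in $L^2$. The limit is constant on each ball. Testing with functions constant on the balls identifies it with the solution of the finite problem, which proves the claim. Fix a large $t$.

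\emph{Step 3: unit density.} Apply Lemma \ref{lem:density} to $\rho_t$ and put $Y_v=\Theta(K_v)$. Then $|Y_v|=\int_{K_v}\rho_t$ is close to $m_v$, and the transferred isometry is close to $\mathcal I$. This proves the lemma with a bounded, uniformly positive, matrix-valued coefficient $a$.

\emph{Step 4: two phases.} We use the theory of sequential laminates \cite[Sections 2.1, 2.2]{All}. A matrix field $a$ is an $H$-limit of mixtures of two isotropic phases $a_-<a_+$ if almost everywhere
\[
(1-\vartheta)(a-a_-)^{-1}=(a_+-a_-)^{-1}I+\vartheta\,M/a_-
\]
for some $\vartheta\in(0,1)$ and some matrix $M\ge0$ of trace one. Take $a_-$ small and $a_+$ large. The trace of this equation then determines $\vartheta\in(0,1/2)$, and the resulting $M$ is non-negative. We choose the mixtures in $Y$ and extend them periodically.

Along an $H$-convergent sequence, solutions with $k_n\to k$ and $f_n\rightharpoonup f$ converge weakly in $H^1(Y)$, hence strongly in $L^2(Y)$, to the solution for the limit coefficient. So the fibre resolvents converge in norm, uniformly in $k$. This completes the proof. \qed

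\end{document}
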